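\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LB}{\mathrm{LB}}
\newcommand{\SF}{\mathrm{SF}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Traffic-Redundancy Aware Network Design\\ with Arbitrary Demands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In traffic-redundancy aware network design (RAND), each client asks for a subset of $P$ packets and must be joined to its server by one path. An edge costs its length times the total weight of the distinct packets that cross it. Barman and Chawla gave an $O(\log P)$ approximation for one server and laminar demand sets. The ratio for laminar demands was later reduced to $2$. For general demands the known ratios were $O(\log n)$, where $n$ is the number of nodes, and the elementary $O(P)$.

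We give a deterministic polynomial-time $O(\log P)$ approximation for arbitrary demand sets and any number of servers. The guarantee holds against the cost of routing every packet separately on its own optimal Steiner forest. Against this benchmark, the factor $\log P$ is best possible.
\end{abstract}

\section{Introduction}

We study routing in a network whose routers can copy data, so that no link has to carry the same packet twice. There are $P$ packets. Every client asks for some of them and must receive them all along one path from its server. An edge is charged its length times the total weight of the distinct packets on it, and we want to minimize the sum of the charges. Barman and Chawla~\cite{BC12} introduced this problem as traffic-redundancy aware network design, or RAND.

As an example, take a video service with $P$ channels, where every client subscribes to its own selection. If the channels could be routed independently, the service would build one Steiner tree per channel. Giving each client a single path couples these trees: a route that suits one of the client's channels may take the others far from their own trees. The selections can overlap in any way. There may be almost $2^P$ different ones, and the network may be larger still. We ask how much the coupling can cost as a function of $P$ alone.

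\paragraph{Our results and techniques.}
The main theorem of~\cite{BC12} for RAND is an $O(\log P)$ approximation under two assumptions: there is one server, and the demand sets are laminar, meaning that any two are nested or disjoint. We remove both assumptions (Theorem~\ref{thm:main}). Our algorithm is deterministic and allows arbitrary edge lengths and packet weights. Its cost is $O(\log P)\cdot\LB$, where $\LB$ is the optimal cost when each packet may be routed separately. Some instances have optimum $\Omega(\log P)\cdot\LB$ (Theorem~\ref{thm:gap}). Thus the worst-case price of using one path per client is $\Theta(\log P)$.

A ratio logarithmic in the number of nodes, clients or distinct demand sets can be linear in $P$ or worse. In the other direction, our theorem and a standard sampling step give a ratio logarithmic in the number of distinct demand sets. When the packets are the layers of $k$ layered streams, the ratio improves to $O(\log k)$. Both consequences are in Corollary~\ref{cor:ext}.

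The algorithm starts from one Steiner forest per packet. A tree embedding would make these forests consistent by sending each client through cluster centers at distance scales $1,2,4,\dots$. However, this pays the length of a forest at every scale, even when the forest is a straight path. We therefore use paths as centers. We replace the forests by nearly shortest paths of comparable total length, which we call \emph{strands}. At each scale every node picks a nearby strand at random. As long as its choice stays the same, a client keeps moving along one strand, and all these scales together cost no more than the last of them.

The choice is likely to change only when the weight of nearby strands changes. Once this weight exceeds the total weight of all packets, a client is likely to be near a sampled \emph{backbone}, on which we can afford to send every packet. After preprocessing, the weight can double only $O(\log P)$ times on its way to this threshold. It can also fall, because short strands are of no use at large scales. We charge these falls to the lengths of the short strands.

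Our lower bound concerns the benchmark $\LB$ and is not a hardness result. We do not improve the constant ratio known for laminar demands, and we do not treat the facility location problem of~\cite{BC12}.

\paragraph{Related work.}
The closest work is that of Barman, Chawla and Umboh~\cite{BCU14}, who study the multi-server problem as network design with coverage costs. They give a $2$-approximation for laminar demands. They also consider $g$ terminal groups with sunflower demands, where each packet is wanted by one group or by all. There they obtain an $O(\log g)$ approximation in unweighted graphs whose nodes are all terminals, and they ask about more general non-laminar demands. They note that under a standard complexity assumption the sunflower case has no $O(\log^{1/4-\gamma}g)$ approximation for any constant $\gamma>0$; see also Andrews~\cite{And04}. A sunflower instance needs only $g+1$ weighted packets, so with many servers some power of $\log P$ is unavoidable under that assumption.

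For general demands, tree embeddings~\cite{FRT03} give an $O(\log n)$ approximation, and do so even for submodular edge costs~\cite{HST05}. A ratio of $2P$ is obtained by computing a $2$-approximate forest for each packet and routing every client in the cheapest forest among its packets. One can also view the packets as scenarios for which routes must be fixed in advance. Oblivious network design~\cite{GHR06} handles all scenarios at once, with a loss polylogarithmic in $n$. Van Ee et al.~\cite{EIJS18} study explicit lists of scenarios for the traveling salesman problem.

Several of our tools are borrowed. Random priorities with a random radius, and the telescoping of growth rates over scales, come from~\cite{CKR01,FRT03}. Exponential clocks and their memorylessness are used for partitioning in~\cite{BNS13,MPX13}. Buying a network on a random sample is the method of Gupta et al.~\cite{GKPR07} for rent-or-buy problems. Joining components that are close relative to their size is familiar from Steiner forest algorithms such as~\cite{GK15}. Our strands are a simple discrete relative of the corona decompositions of geometric measure theory~\cite{DS91,BHS23}. The lower bound is the construction of Imase and Waxman~\cite{IW91}, rephrased for RAND.

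\section{Problem definition and preliminaries}

An instance of RAND consists of an undirected graph $G=(V,E)$ with rational lengths $c_e\ge0$, a set $\Pi$ of $P\ge2$ packets with rational weights $w_p>0$, and a list of requests $(a_j,b_j,D_j)$. Here $a_j$ and $b_j$ are distinct nodes in the same component of $G$, called \emph{terminals}, and $D_j\subseteq\Pi$ is a nonempty demand set. We write $w(S)=\sum_{p\in S}w_p$. A solution chooses an $a_j$--$b_j$ path $R_j$ for every request. Its cost is
\[
\sum_{e\in E}c_e\,w\Big(\bigcup_{j:\,e\in R_j}D_j\Big)
=\sum_{p\in\Pi}w_p\,c\Big(\bigcup_{j:\,p\in D_j}R_j\Big).
\]
The problem of~\cite{BC12} is the case where all $a_j$ coincide and the $D_j$ are laminar. A terminal group of~\cite{BCU14} is represented by requests from one of its members to each of the others.

Let $\SF_p$ be the minimum length of a forest that connects $a_j$ to $b_j$ whenever $p\in D_j$. The second form of the cost shows that
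\[
\LB:=\sum_{p\in\Pi}w_p\SF_p\le\OPT .
\]

We use two classical results. Steiner forest has a deterministic polynomial-time $2$-approximation~\cite{AKR95,GW95}. The nodes of a connected graph can be listed, in polynomial time, so that consecutive nodes are at most three edges apart~\cite{Sek60}.

We also need a fact about exponential clocks. Let $Z_\sigma$, for $\sigma$ in a finite set, be independent exponential variables of mean $1$. For a nonzero vector $\gamma\ge0$ of \emph{rates}, the \emph{winner} is the index minimizing $Z_\sigma/\gamma_\sigma$. Here and below, all ties are broken by fixed orders. Given vectors $0\le\alpha\le\beta$ with $\alpha\ne0$, let $\sigma^*$ be the winner for $\alpha$, let $M=Z_{\sigma^*}/\alpha_{\sigma^*}$, and define
\[
K(\alpha,\beta)=\big|\{\sigma\ne\sigma^*: Z_\sigma\le\beta_\sigma M\}\big| .
\]

\begin{lemma}\label{lem:race}
Let $K=K(\alpha,\beta)$ and $q=\sum_\sigma\beta_\sigma/\sum_\sigma\alpha_\sigma$. For any values of the clocks, the vectors $\gamma$ with $\alpha\le\gamma\le\beta$ have at most $K+1$ distinct winners. Moreover, $\E K\le q-1$ and $\E[K(K-1)]\le2(q-1)^2$.
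\end{lemma}
\begin{proof}
If $\sigma$ wins for $\gamma$, then $Z_\sigma/\beta_\sigma\le Z_\sigma/\gamma_\sigma\le Z_{\sigma^*}/\gamma_{\sigma^*}\le M$. This proves the first claim. Conditioned on $\sigma^*$ and $M$, the variables $Z_\sigma-\alpha_\sigma M$ for $\sigma\ne\sigma^*$ are independent exponentials of mean $1$. So $K$ is a sum of independent indicators with means at most $(\beta_\sigma-\alpha_\sigma)M$. Finally, $M$ is exponential with rate $A=\sum_\sigma\alpha_\sigma$, so $\E M=1/A$ and $\E M^2=2/A^2$.
\end{proof}

\section{An $O(\log P)$ approximation for arbitrary demands}

We first reduce to instances with unit lengths and polynomially bounded weights. We then construct the strands and analyze a randomized algorithm. The randomness is removed in the proof of Theorem~\ref{thm:main}. All implied constants are absolute, and we have not tried to optimize them.

\paragraph{Preprocessing the instance.}
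Let $\kappa\ge2$ be an integer such that
\begin{equation}\label{eq:kappa}
w(\{p:w_p<x\})\le\kappa x\qquad\text{for all }x>0 .
\end{equation}
The choice $\kappa=P$ always works.

We write $|H|$ for the number of edges of a graph $H$. A \emph{normalized instance} has unit edge lengths and packet weights at least $1$. It comes with a forest $F_p$ for each packet $p$ that connects the requests wanting $p$ and has no isolated nodes. We set
\[
W=200\lceil w(\Pi)\rceil,\qquad m=\sum_pw_p|F_p| ,
\]
and require that each component $C$ of each $F_p$ has at least $W$ edges and contains at most $2|C|/W$ terminals.

\begin{lemma}\label{lem:preproc}
Suppose that normalized instances can be routed at cost $O(m\log W)$ in polynomial time. Then every instance satisfying~\eqref{eq:kappa} can be routed at cost $O(\log\kappa)\cdot\LB$, in time polynomial in $\kappa$ and the size of the instance.
\end{lemma}
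\begin{proof}
The class of a packet is $\lfloor\log_\kappa w_p\rfloor$, and the class of a request is the largest class of its packets. For each class $\ell$ of requests, form a subinstance from these requests, keeping only the packets of classes $\ell$ and $\ell-1$. The packets removed from these requests weigh at most $\kappa^\ell$ in total, by~\eqref{eq:kappa}. Every edge used in the subinstance already carries weight at least $\kappa^\ell$, so restoring them at most doubles the cost. Each packet is kept in at most two subinstances, so their lower bounds sum to at most $2\LB$. The cost of a union of solutions is at most the sum of their costs. It therefore suffices to treat one subinstance. After scaling, its weights are at least $1$ and sum to at most $\kappa^3$. Thus $W\le200\kappa^3$.

Compute $2$-approximate forests $F_p$, let $m_0=\sum_pw_pc(F_p)$, and delete the edges that lie in no forest. If $m_0=0$, we are done. Otherwise put $\eta=m_0/(|V|W^2)$ and replace each edge $e$ by a path of $\max\{W,\lceil c_e/\eta\rceil\}$ unit edges. The new graph has polynomial size because $c_e\le m_0$. A component with $k\ge1$ original edges now has at least $kW$ edges and at most $2k$ terminals, so the instance is normalized. Each forest had fewer than $|V|$ edges, which gives $m\le m_0/\eta+|V|W^2=2m_0/\eta$. A solution of cost $O(m\log W)$ in the new graph yields one of cost $O(\eta m\log W)=O(m_0\log\kappa)$ in the old graph.
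\end{proof}

From now on the instance is normalized. Let $d$ denote distance in $G$, and let $B(x,r)$ be the set of nodes within distance $r$ of $x$. Diameters are always measured in $d$, also for subgraphs.

\paragraph{Constructing the strands.}
Call a walk \emph{straight} if each of its subwalks is at most twice as long as the distance between its ends. A straight walk is a simple path. The nodes that it shares with any set of diameter $r$ lie on one subpath of length at most $2r$.

\begin{lemma}\label{lem:strands}
Given a tree $C\subseteq G$ with at least one edge, we can find in polynomial time a family of straight paths in $G$, each with at least one edge, such that:
\begin{enumerate}
\item Their total length is at most $3|C|$.
\item For each node $v$ of $C$ and each integer $i\ge0$ with $2^i\le\diam(C)$, some path of length at least $2^i/4$ passes within distance $2^{i+1}$ of $v$.
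\end{enumerate}
\end{lemma}
\begin{proof}
Take a closed walk that traverses each edge of $C$ twice. All positions on it are \emph{checkpoints} of level $0$. The first checkpoint of level $i\ge1$ is the start of the walk. Each subsequent one is the first later checkpoint of level $i-1$ at distance at least $2^i$ from the current one. By induction, consecutive checkpoints of level $i$ are at distance in $[2^i,2^{i+1})$. Every checkpoint of level $i-1$ is at distance less than $2^i$ from one of level $i$. Hence every node of $C$ is at distance less than $2^{i+1}$ from a checkpoint of level $i$. In particular, level $i$ has at least two checkpoints if $2^{i+2}\le\diam(C)$.

We join consecutive checkpoints of each level by a straight path. At level $0$ we use the edges of the walk. At level $i$ we concatenate the level $i-1$ paths between the two checkpoints. Then, while some subwalk is more than twice as long as the distance between its ends, we replace it by a shortest path. The resulting path has length in $[2^i,2^{i+2})$.

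Each path is used in at most one concatenation. The total length of the current walks therefore starts at $2|C|$ and never increases. A replacement lowers it by more than the number of edges inserted. So the union of the paths of all levels has at most $3|C|$ edges.

Now scan all these paths from longest to shortest, and keep a path if it is node-disjoint from those already kept. The first property follows. Moreover, every path meets a kept path that is at least as long. For $i\le1$, the second property follows by applying this to an edge of $C$ at $v$. For $i\ge2$, level $i-2$ has at least two checkpoints. So $v$ is within $2^{i-1}$ of a path with length in $[2^{i-2},2^i)$, and hence within $2^{i+1}$ of a kept path of length at least $2^{i-2}$.
\end{proof}

We apply the lemma to every component $C$ of every $F_p$ and call the resulting paths the \emph{strands} of $C$. The component and its strands $\sigma$ get the weight $w_C=w_\sigma=w_p$. Components and strands from different forests are treated as different objects, even if they coincide in $G$. Thus
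\begin{equation}\label{eq:mass}
\sum_\sigma w_\sigma|\sigma|\le3m .
\end{equation}

\paragraph{Main algorithm.}
Put $\varepsilon=50/W$. Then $\varepsilon\le1/4$ and $1/\varepsilon$ is an integer. For each \emph{scale} $i=0,1,2,\dots$ define
\[
\delta_i=2^i,\qquad r_i=W\delta_i,\qquad
\omega_i(\sigma)=w_\sigma\min\{1,(|\sigma|/r_i)^2\}.
\]
At scale $i$ a route moves a distance $O(r_i)$, and the analysis looks at the forests with the finer resolution $\delta_i$. The weight $\omega_i(\sigma)$ fades once $r_i$ exceeds the length of $\sigma$. Note that $\omega_i/4\le\omega_{i+1}\le\omega_i$. Trunks and labels, defined next, are needed only for $i\le\log_2|V|+1$.

Every strand draws two independent exponential clocks $Z_\sigma$ and $Z'_\sigma$ of mean $1$. Independently, we draw $\theta$ uniformly from $\{3+\varepsilon,3+2\varepsilon,\dots,4\}$. The same draws are used at all scales. A strand is an \emph{$i$-trunk} if $Z'_\sigma\le\omega_i(\sigma)/W$. Every $(i+1)$-trunk is also an $i$-trunk.

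The \emph{label} $\Lambda_i(v)$ of a node $v$ is the symbol $\star$ if some $i$-trunk is within distance $(\theta+2)r_i$ of $v$. Otherwise it is the strand that wins for the clocks $Z_\sigma$ and the rates
\begin{equation}\label{eq:rates}
\omega_i(\sigma)\,\varphi\big(\theta-d(v,\sigma)/r_i\big)^3,
\qquad\text{where }\varphi(t)=\min\{1,\max\{0,t\}\}.
\end{equation}
The rate equals $\omega_i(\sigma)$ when $d(v,\sigma)\le2r_i$ and vanishes when $d(v,\sigma)\ge4r_i$. We use $\Lambda_i(v)$ only when some strand is within $r_i$ of $v$, so the winner exists.

A route is assembled from \emph{stops} $(v,i)$.
\begin{itemize}
\item If $\Lambda_i(v)=\star$, the \emph{trunk} of the stop is the $i$-trunk nearest to $v$. It is within $6r_i$ of $v$.
\item If $\Lambda_i(v)=\sigma$, number the nodes along $\sigma$ from $0$, starting at a fixed end. The \emph{port} of the stop is the node nearest to $v$ whose number is a multiple of $r_i$. It is within $5r_i$ of $v$. The \emph{section} of the stop is the shortest subpath of $\sigma$ containing $\sigma\cap B(v,5r_i)$.
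\end{itemize}
Two stops are \emph{adjacent at scale $i$} if they are $(v,i)$ and $(v,i+1)$, or if they are $(v,i)$ and $(v',i)$ with $d(v,v')\le r_i$. Adjacent stops with different labels have a \emph{link}. If both labels are strands, the link is a shortest path between the two ports. If one label is $\star$, it is a shortest path from the port of the other stop to the nearest $i$-trunk. A link is thus determined by $i$ and its one or two ports.

\begin{algorithm}[ht]
\caption{Routing a normalized instance}\label{alg:main}
\begin{algorithmic}[1]
\STATE Construct the strands, and draw the clocks and $\theta$.
\STATE Initialize the backbone as the union of the $0$-trunks, with each trunk in a class of its own.
\WHILE{for some $i$, two $i$-trunks in different classes are within distance $50r_i$}
\STATE Add a shortest path between them to the backbone and merge their classes.
\ENDWHILE
\FORALL{requests, with terminals $a$ and $b$}
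\STATE Let $h$ be the least scale such that $r_h\ge d(a,b)$ and at least one of $\Lambda_h(a)=\Lambda_h(b)$ and $2\delta_h>d(a,b)$ holds.
\STATE Form the sequence of stops $(a,0),\dots,(a,h),(b,h),\dots,(b,0)$.
\STATE For $v\in\{a,b\}$, let the \emph{access path} of $v$ be a shortest path to the port or trunk of $(v,0)$.
\STATE Output an $a$--$b$ path in the union of the backbone, the two access paths, the sections of the stops, and the links between consecutive stops.
\ENDFOR
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg:main} puts these parts together. The scale $\lfloor\log_2d(a,b)\rfloor$ satisfies the conditions on $h$, so $\delta_h\le d(a,b)$. Since $a$ and $b$ lie in one component of some forest, Lemma~\ref{lem:strands} shows that all labels used by the algorithm exist.

\begin{lemma}\label{lem:feasible}
A link at scale $i$ has length at most $23r_i$. The union formed for a request in Algorithm~\ref{alg:main} contains an $a$--$b$ path.
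\end{lemma}
\begin{proof}
Consider two stops adjacent at scale $i$. Their nodes are at most $r_i$ apart. A port is within $10r_i$ of the node of its stop. A trunk is within $12r_i$ of the node of its stop and is an $i$-trunk. This gives the bound on links.

If the two labels are the same strand, the sections intersect. Indeed, the section of $(v,i)$ is contained in that of $(v,i+1)$. For $(v,i)$ and $(v',i)$, the node of the strand nearest to $v'$ is within $5r_i$ of both $v$ and $v'$. If the labels are different strands, the link joins the sections. If both labels are $\star$, the trunks are within $25r_i$ of each other and so are connected in the backbone. If exactly one label is $\star$, the link reaches an $i$-trunk within $46r_i$ of that stop's trunk, and these two are connected in the backbone. The access paths attach $a$ and $b$ to the ends of this chain.
\end{proof}

\paragraph{Bounding the cost.}
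We begin with the backbone, which is short enough to carry all packets.

\begin{lemma}\label{lem:backbone}
The backbone has at most
\[
\Phi_0=\sum_\sigma\Big(|\sigma|\,\one[\sigma\text{ is a $0$-trunk}]+50\sum_ir_i\,\one[\sigma\text{ is an $i$-trunk}]\Big)
\]
edges, and $\E\Phi_0=O(m/W)$.
\end{lemma}
\begin{proof}
Give each class a potential equal to the largest $r_i$ for which it contains an $i$-trunk. A merge at scale $i$ adds at most $50r_i$ edges and lowers the total potential by at least $r_i$. This proves the first claim. A strand is an $i$-trunk with probability at most $\omega_i(\sigma)/W$, and two geometric sums give $\sum_ir_i\omega_i(\sigma)\le4w_\sigma|\sigma|$. Now apply~\eqref{eq:mass}.
\end{proof}

The remaining cost comes from changes of label. To measure how likely these are, let
\[
N_i(x,r)=\sum_{\sigma:\,d(x,\sigma)\le r}\omega_i(\sigma),\qquad \psi(t)=\ln(1+W/t).
\]
For a node $x$ on a strand, define
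\[
\mu_i^-(x)=N_{i+1}(x,r_i),\qquad \mu_i^+(x)=N_i(x,15r_i),\qquad
\Delta_i(x)=\psi(\mu_i^-(x))-\psi(\mu_i^+(x))\ge0 .
\]
Thus $\Delta_i(x)$ is the logarithmic growth of the strand weight around $x$, damped when this weight exceeds $W$. We have $-\psi'(t)=W/(t(t+W))$, and $z(z+1)\le e^z$ for $z\ge0$. Integrating gives, for $0<s\le t$,
\begin{equation}\label{eq:psi}
\max\Big\{\frac{W}{W+t}\ln\frac ts,\ \ e^{-s/W}-e^{-t/W}\Big\}\ \le\ \psi(s)-\psi(t)\ \le\ \ln\frac ts .
\end{equation}

Call $x$ \emph{alive} at scale $i$ if it lies on a strand of length at least $\delta_i/4$. In that case
\begin{equation}\label{eq:alive}
\mu_i^-(x)\ge\frac1{64W^2}.
\end{equation}
The \emph{cell} of such a node is the ball $B(x,\varepsilon r_i)=B(x,50\delta_i)$. For $j\in\{i,i+1\}$, let $X_j$ be the number of distinct values of $\Lambda_j$ on this cell. Put
\[
\chi_i(x)=\one[\Lambda_i(x)\ne\Lambda_{i+1}(x)],\qquad \xi_i(x)=(X_i^2-1)+(X_{i+1}^2-1).
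\]
The next lemma does not depend on how many nodes the cell contains. This keeps $|V|$ out of the approximation ratio.

\begin{lemma}\label{lem:stable}
If $x$ is alive at scale $i$, then $\E\chi_i(x)\le3\Delta_i(x)$ and $\E\xi_i(x)=O(\varepsilon\Delta_i(x))$.
\end{lemma}
\begin{proof}
Write $\mu^\pm=\mu_i^\pm(x)$ and $\Delta=\Delta_i(x)$. Let $I_j(r)$ indicate that no $j$-trunk is within distance $r$ of $x$. For fixed $r$ it is independent of $\theta$ and the clocks $Z_\sigma$, and $\E I_j(r)=\exp(-N_j(x,r)/W)$.

We first bound $\chi_i(x)$. If $I_{i+1}(r_i)=0$, both labels of $x$ are $\star$. If $I_i(15r_i)=1$, neither is. The rate vectors of $x$ at scales $i$ and $i+1$ both lie between
\[
\alpha_\sigma=\omega_{i+1}(\sigma)\one[d(x,\sigma)\le r_i]
\quad\text{and}\quad
\beta_\sigma=\omega_i(\sigma)\one[d(x,\sigma)\le15r_i].
\]
By Lemma~\ref{lem:race},
\begin{equation}\label{eq:chi}
\chi_i(x)\le I_{i+1}(r_i)-I_i(15r_i)+I_i(15r_i)\,\one[K(\alpha,\beta)\ge1].
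\end{equation}
Also $\Pr[K(\alpha,\beta)\ge1]\le\min\{1,\mu^+/\mu^--1\}\le2\ln(\mu^+/\mu^-)$. So by~\eqref{eq:psi}, the right side of~\eqref{eq:chi} has expectation at most
\[
e^{-\mu^-/W}-e^{-\mu^+/W}+2e^{-\mu^+/W}\ln(\mu^+/\mu^-)\le3\Delta .
\]

Next fix $j\in\{i,i+1\}$. Let $\gamma_\sigma(t)=\omega_j(\sigma)\varphi(t-d(x,\sigma)/r_j)^3$ and $T(t)=\sum_\sigma\gamma_\sigma(t)$. The scale $j$ rates of every node in the cell lie between $\gamma(\theta-\varepsilon)$ and $\gamma(\theta+\varepsilon)$. Put $K=K(\gamma(\theta-\varepsilon),\gamma(\theta+\varepsilon))$. We always have $X_j\le K+2$. If $I_j((\theta+2-\varepsilon)r_j)=0$, the whole cell has label $\star$. If $I_j((\theta+2+\varepsilon)r_j)=1$, no node of the cell has label $\star$, and $X_j\le K+1$. Since $\theta+2-\varepsilon\ge5$,
\begin{equation}\label{eq:xi}
X_j^2-1\le I_j(5r_j)(K^2+4K)+3\Big(I_j\big((\theta+2-\varepsilon)r_j\big)-I_j\big((\theta+2+\varepsilon)r_j\big)\Big).
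\end{equation}
For any nondecreasing function $f$, summing over the values of $\theta$ gives
\begin{equation}\label{eq:shift}
\E_\theta[f(\theta+\varepsilon)-f(\theta-\varepsilon)]\le2\varepsilon\big(f(4+\varepsilon)-f(3)\big).
\end{equation}
Take $f(t)=-\exp(-N_j(x,(t+2)r_j)/W)$. For $3\le t\le4+\varepsilon$, the weight in the exponent lies in $[\mu^-,\mu^+]$. By~\eqref{eq:psi}, the second term of~\eqref{eq:xi} therefore has expectation at most $6\varepsilon\Delta$.

For the first term, put $\nu=N_j(x,5r_j)$ and $q=T(\theta+\varepsilon)/T(\theta-\varepsilon)$. For $3\le t\le4+\varepsilon$ we have $\mu^-\le T(t)\le\nu\le\mu^+$. The function $\varphi$ is $1$-Lipschitz, so the triangle inequality for the weighted $\ell_3$ norm gives
\[
T(\theta+\varepsilon)^{1/3}\le T(\theta-\varepsilon)^{1/3}+2\varepsilon\nu^{1/3}.
\]
Together with~\eqref{eq:alive} and $\varepsilon=50/W$, this implies
\[
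q\le4+32\varepsilon^3\nu/\mu^-=O(1+\nu/W).
\]
This estimate is the reason for the cube in~\eqref{eq:rates}. By Lemma~\ref{lem:race} and $q-1\le q\ln q$,
\[
\E[K^2+4K\mid\theta]\le2(q-1)^2+5(q-1)\le5q^2\ln q .
\]
Applying~\eqref{eq:shift} to $f=\ln T$ gives $\E\ln q\le2\varepsilon\ln(\nu/\mu^-)$. Hence the first term of~\eqref{eq:xi} has expectation at most
\[
O(\varepsilon)\,e^{-\nu/W}(1+\nu/W)^2\ln\frac\nu{\mu^-}
\le O(\varepsilon)\,\frac W{W+\nu}\ln\frac\nu{\mu^-}
\le O(\varepsilon)\big(\psi(\mu^-)-\psi(\nu)\big)\le O(\varepsilon\Delta).\qedhere
\]
\end{proof}

We now sum $\Delta_i(x)$ over all scales. If the weights $\omega_i$ did not fade, the sum would telescope for each $x$. We show that fading does little harm on average.

\begin{lemma}\label{lem:sum}
$\displaystyle\sum_\sigma w_\sigma\sum_{x\in\sigma}\ \sum_{i:\,\delta_i\le4|\sigma|}\Delta_i(x)=O(m\log W)$.
\end{lemma}
\begin{proof}
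Let $e_i(x)=\max\{0,\ln(\mu_i^+(x)/\mu_{i+5}^-(x))\}$, and recall that $\mu_{i+5}^-(x)=N_{i+6}(x,32r_i)$. Shifting the index by five and using $\psi\ge0$ and~\eqref{eq:psi}, we get
\[
\sum_{i:\,\delta_i\le4|\sigma|}\Delta_i(x)\le\sum_{i=0}^4\psi(\mu_i^-(x))+\sum_{i:\,\delta_i\le4|\sigma|}e_i(x).
\]
For $x\in\sigma$ and $i\le4$ we have $\mu_i^-(x)\ge\omega_5(\sigma)\ge(32W)^{-2}$. So the first sum on the right is $O(\log W)$.

Call a strand \emph{long} at scale $i$ if its length is at least $r_{i+6}$, and \emph{short} otherwise. There are $O(\log W)$ scales with $\delta_i\le4|\sigma|$ at which $\sigma$ is short. Each contributes $e_i(x)\le6\ln4$, because $\omega_i\le4^6\omega_{i+6}$. By~\eqref{eq:mass}, the terms considered so far total $O(m\log W)$. It remains to show that
\begin{equation}\label{eq:long}
\sum_i\ \sum_{\sigma\text{ long at }i}w_\sigma\sum_{x\in\sigma}e_i(x)=O(m).
\end{equation}

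Fix $i$. Long strands have the same weight at scales $i$ and $i+6$. Using $\ln z\le z-1$, we obtain
\begin{equation}\label{eq:fade}
e_i(x)\le\sum_{\tau\text{ short},\ d(x,\tau)\le15r_i}\frac{\omega_i(\tau)}{N_{i+6}(x,32r_i)} .
\end{equation}
A short strand $\tau$ has length less than $64r_i$. So the nodes within $15r_i$ of $\tau$ are covered by at most $65$ balls of radius $16r_i$. Let $B$ be one of them, and let $L$ be the total weight of the long strands that meet $B$. Every $x\in B$ has $N_{i+6}(x,32r_i)\ge L$. By straightness, every strand has at most $64r_i+1$ nodes in $B$. Therefore
\[
\sum_{\sigma\text{ long}}w_\sigma\sum_{x\in\sigma\cap B}\frac1{N_{i+6}(x,32r_i)}\le64r_i+1 .
\]
Substitute~\eqref{eq:fade} into~\eqref{eq:long} and collect the terms of each $\tau$. The total is at most a constant times
\[
\sum_\tau\ \sum_{i:\,r_i>|\tau|/64}r_i\,\omega_i(\tau)
\le\sum_\tau w_\tau|\tau|^2\sum_{i:\,r_i>|\tau|/64}\frac1{r_i}
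\le128\sum_\tau w_\tau|\tau|=O(m).\qedhere
\]
\end{proof}

To relate these bounds to the routes, we cover each forest by cells. The construction does not depend on the random choices. Fix a component $C$ and a scale $i$ with $\delta_i\le\diam(C)$. Choose a maximal set $Y$ of nodes of $C$ whose pairwise distances exceed $6\delta_i$. By Lemma~\ref{lem:strands}, for each $y\in Y$ the ball $B(y,3\delta_i)$ contains $\lceil\delta_i/4\rceil$ nodes of one strand of $C$ of length at least $\delta_i/4$. Among these nodes pick one that minimizes $\Delta_i$, and call it a \emph{center}. Centers are alive at scale $i$. Since the balls $B(y,3\delta_i)$ are disjoint,
\begin{equation}\label{eq:centers}
\sum_{\text{centers }x}\delta_i\Delta_i(x)\le4\sum_{\substack{\sigma\text{ strand of }C\\ \delta_i\le4|\sigma|}}\ \sum_{x\in\sigma}\Delta_i(x).
\end{equation}
Every node of $C$ is within $9\delta_i$ of a center. Because $C$ is connected, joining the pairs of $Y$ at distance at most $13\delta_i$ gives a connected graph. By~\cite{Sek60}, we can list the centers so that consecutive ones are within $45\delta_i$ of each other. In particular, consecutive cells intersect.

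Let $i_C$ be the least scale with $r_{i_C}\ge\diam(C)$. Then $\delta_{i_C}\le\diam(C)$, and $r_{i_C}\le2|C|$ because $|C|\ge W$. We divide the list into \emph{runs}.
\begin{itemize}
\item If $i\ge i_C$, the whole list is one run.
\item If $i<i_C$, the list has at least $\diam(C)/(45\delta_i)>1/\varepsilon$ entries. We cut it into runs of between $1/\varepsilon$ and $2/\varepsilon$ consecutive centers.
\end{itemize}
In both cases the union of the cells of a run has diameter $O(r_i)$. For a run $U$ at scale $i$, put $\xi(U)=\sum_{x\in U}\xi_i(x)$. If $i<i_C$, put $\chi(U)=\chi_i(x_U)$, where $x_U\in U$ minimizes $\Delta_i$. Otherwise put $\chi(U)=0$. Finally, define
\[
\Phi=m+W\Phi_0+\sum_Cw_C\sum_{i:\,\delta_i\le\diam(C)}\ \sum_{\substack{\text{runs }U\text{ of }C\\\text{at scale }i}}r_i\big(\chi(U)+\xi(U)\big).
\]

\begin{lemma}\label{lem:cost}
For all values of the clocks and of $\theta$, the solution of Algorithm~\ref{alg:main} costs $O(\Phi)$.
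\end{lemma}
\begin{proof}
Sending all packets on the backbone costs at most $W\Phi_0$. Every request that wants $p$ has both terminals in one component of $F_p$. So it suffices to fix a component $C$ and bound the union of the access paths, sections and links of all requests with both terminals in $C$. The access paths have total length at most $6r_0\cdot2|C|/W=12|C|$.

Define the \emph{kit} of a run $U$ at scale $i$ as follows. For every node $v$ in a cell of $U$, it contains the sections of $(v,i)$ and $(v,i+1)$ and the link between these stops. For all nodes $v,v'$ in a common cell of $U$, it contains the link between $(v,i)$ and $(v',i)$. Sections and links are included whenever they exist.

We claim that the kit has $O(r_i(1+\xi(U)))$ edges. Because consecutive cells intersect, the number of distinct pairs $(\Lambda_i(v),\Lambda_{i+1}(v))$ on the cells of $U$ is at most
\[
1+\sum_{\text{cells of }U}(X_iX_{i+1}-1)\le1+\xi(U).
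\]
The number of pairs of different labels $(\Lambda_i(v),\Lambda_i(v'))$ with $v,v'$ in a common cell is at most $\sum X_i(X_i-1)\le\xi(U)$. Consider a strand that occurs as one of these labels. By straightness, its nodes within $10r_i$ of the cells of $U$ lie on one subpath of length $O(r_i)$. This subpath contains all sections of the kit on that strand, and only $O(1)$ possible ports. So each label accounts for $O(r_i)$ section edges, and each pair of labels for $O(1)$ links of length $O(r_i)$. This proves the claim.

Call $U$ \emph{active} if $i=i_C$ or $\chi(U)+\xi(U)\ge1$. The kits of the active runs of $C$ have total size
\[
O\Big(|C|+\sum_i\sum_Ur_i\big(\chi(U)+\xi(U)\big)\Big).
\]
We finish by showing that they contain all links and sections used by a request with terminals $a,b\in C$. Let $h$ be its top scale, so that $\delta_h\le\diam(C)$. If $\xi(U)=0$, then $\Lambda_i$ and $\Lambda_{i+1}$ are each constant on the union of the cells of $U$. This has two consequences.
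\begin{enumerate}
\item[(i)] If $i<i_C$ and $\Lambda_i(v)\ne\Lambda_{i+1}(v)$, then every run at scale $i$ whose cells cover $v$ is active.
\item[(ii)] If $i_C\le i<h$, then the single run at scale $i$ is active. Indeed, $r_i\ge d(a,b)$, so $\Lambda_i(a)\ne\Lambda_i(b)$ by the minimality of $h$.
\end{enumerate}
These cover the links between $(v,i)$ and $(v,i+1)$ for $v\in\{a,b\}$ and $i<h$. If there is a link between $(a,h)$ and $(b,h)$, then their labels differ, so $d(a,b)<2\delta_h$. Hence $a$ and $b$ lie in a common cell at scale $h$. The run of that cell is active, and its kit contains the link.

Now consider the section of a stop $(v,i)$ with $i\le h$. If $i>i_C$, it is in the kit of the single run at scale $i-1$, which is active by (ii). If $i\le i_C$, let $j\ge i$ be the first scale with $j=i_C$ or $\Lambda_j(v)\ne\Lambda_{j+1}(v)$. Then $\Lambda_j(v)=\Lambda_i(v)$, so the section of $(v,j)$ contains that of $(v,i)$. A run at scale $j$ whose cells cover $v$ is active, by definition or by (i), and its kit contains this section.
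\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time algorithm that, for every instance of RAND with arbitrary demand sets and arbitrary terminal pairs, finds a solution of cost $O(\log P)\cdot\LB$. In particular, it is an $O(\log P)$ approximation. More generally, $P$ can be replaced by any $\kappa$ satisfying~\eqref{eq:kappa}.
\end{theorem}
\begin{proof}
We may assume $\kappa\le P$, and by Lemma~\ref{lem:preproc} it suffices to treat a normalized instance. Let $U$ be a run at scale $i$. If $i<i_C$, then $U$ has at least $1/\varepsilon$ centers, so $\Delta_i(x_U)\le\varepsilon\sum_{x\in U}\Delta_i(x)$. Since $\varepsilon r_i=50\delta_i$, Lemma~\ref{lem:stable} gives, for every run,
\[
r_i\,\E[\chi(U)+\xi(U)]=O\Big(\sum_{x\in U}\delta_i\Delta_i(x)\Big).
\]
Summing with~\eqref{eq:centers} and applying Lemmas~\ref{lem:backbone} and~\ref{lem:sum}, we obtain $\E\Phi=O(m\log W)$. By Lemmas~\ref{lem:feasible} and~\ref{lem:cost}, Algorithm~\ref{alg:main} returns a feasible solution of expected cost $O(m\log W)$.

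To remove the randomness, define $\widehat\Phi$ like $\Phi$, with each $\chi_i(x)$ and each $X_j^2-1$ replaced by the right side of~\eqref{eq:chi} or~\eqref{eq:xi}. Then $\Phi\le\widehat\Phi$ for all positive clock values. The proof of Lemma~\ref{lem:stable} bounded the expectations of these right sides, so $\E\widehat\Phi=O(m\log W)$. The centers and runs can be computed in polynomial time; comparing two values of $\Delta_i$ amounts to comparing rationals.

For each $\theta$, the value of $\widehat\Phi$ is polynomially bounded. It is determined by polynomially many comparisons of the form $Z_\sigma\le tZ_\tau$ with $\sigma\ne\tau$, or $Z'_\sigma\le t$, where $t$ does not depend on the clocks. Divide the exponential distribution into $\mathrm{poly}(1/\zeta)$ intervals of equal probability, and round each clock to a fixed positive rational in its interval. With probability at least $1-\zeta$, this changes a given clock by a factor of at most $1+\zeta$. The logarithm of an exponential variable has density at most $1$, so each comparison changes with probability $O(\zeta)$. For a small enough inverse polynomial $\zeta$, rounding therefore increases $\E\widehat\Phi$ by at most $1$.

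Now fix $\theta$ and the rounded clocks one at a time, never increasing the conditional expectation of $\widehat\Phi$. Each variable has polynomially many values. It remains to compute the conditional expectations. Given $\theta$, the quantity $\widehat\Phi$ is a linear combination of polynomially many terms. Each is a product of indicators of individual clocks $Z'_\sigma$, possibly multiplied by a function of one variable $K(\alpha,\beta)$, and these factors are independent. To find the distribution of $K(\alpha,\beta)$, enumerate $\sigma^*$ and the value of its clock. Each other strand then independently beats $\sigma^*$, loses and is counted in $K$, or loses and is not counted. The probability that none beats $\sigma^*$ and exactly $k$ are counted is a coefficient of a product of linear polynomials. So all conditional expectations can be computed exactly in polynomial time.

We end with values for which $\widehat\Phi=O(m\log W)$, and we run Algorithm~\ref{alg:main} with them.
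\end{proof}

We close the section with two consequences. Say that the packets form $k$ \emph{layered streams} if they can be partitioned into $k$ sequences so that every demand set meets each sequence in a prefix, possibly empty. This models clients who choose any set of videos, each at its own quality. The second part below uses importance sampling as in Rafiey and Yoshida~\cite{RY22}.

\begin{corollary}\label{cor:ext}
If the packets form $k\ge2$ given layered streams, RAND has a deterministic $O(\log k)$ approximation. If there are $g\ge2$ distinct demand sets, a randomized polynomial-time algorithm finds an $O(\log g)$ approximation with probability at least $1/2$.
\end{corollary}
\begin{proof}
The load of a stream on an edge is the weight of the longest prefix that uses the edge. Round the weight of each nonempty prefix up to a power of two. This changes all costs by a factor of at most $2$. If $v_1<v_2<\cdots$ are the rounded values and $v_0=0$, represent the stream by packets of weights $v_t-v_{t-1}\ge v_t/2$. Those lighter than $x$ weigh less than $2x$ in total, so~\eqref{eq:kappa} holds with $\kappa=2k$.

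For the second part, discard the packets that nobody wants. Let $s_p$ be the maximum of $w_p/w(D)$ over demand sets $D\ni p$, so that $\sum_ps_p\le g$. For a large constant $\lambda$, keep each packet independently with probability $q_p=\min\{1,\lambda gs_p\}$ and give it weight $w_p/q_p$. In expectation at most $\lambda g^2$ packets remain. Let $S$ be a union of demand sets. Each $p\in S$ with $q_p<1$ has $w_p/q_p\le w(S)/(\lambda g)$. By the Chernoff bound, the new weight of $S$ differs from $w(S)$ by more than $w(S)/2$ with probability at most $2e^{-\lambda g/12}$. There are at most $2^g$ such unions. So with probability at least $1/2$, only $O(g^2)$ packets remain and the cost of every solution is preserved within a factor of $2$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\section{A matching lower bound against separate routing}

We show that no algorithm can improve on the factor $\log P$ relative to $\LB$ by more than a constant. The proof is the online Steiner tree argument on the diamond graphs of~\cite{IW91}, with one packet for each sequence of choices by the adversary.

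\begin{theorem}\label{thm:gap}
For each $k\ge1$ there is an instance with one server and $P=2^k$ unit-weight packets in which $\OPT\ge\frac14\log_2P\cdot\LB>0$.
\end{theorem}
\begin{proof}
Start with an edge $st$ of length $1$. In step $j=1,\dots,k$, replace every edge by two parallel paths, called side $0$ and side $1$, each with two edges of length $2^{-j}$. We identify a side with the subgraph of the final graph that grows from it. A packet $p\in\{0,1\}^k$ defines an $s$--$t$ path of length $1$: in step $j$, take side $p_j$ of every edge of the current path. Every node other than $s$ on these paths requests from $s$ the packets whose paths contain it. Thus $0<\LB\le P$.

Fix a solution and choose $p$ uniformly at random. Let $H_j$ be the union of the routes of the clients that want $p$ and exist after step $j$. It depends only on $p_1,\dots,p_j$.

Condition on $p_1,\dots,p_{j-1}$. Step $j$ offers $2^j$ edge-disjoint sides, and each is taken with probability $1/2$. Suppose that $H_{j-1}$ has length $u$ inside one of them. If this side is taken, then $H_j$ joins its midpoint to one of its ends, so $H_j\setminus H_{j-1}$ has length at least $2^{-j}-u$ inside it. If the side is not taken, call the length $u$ wasted. The expected sum of new and wasted length in step $j$ is thus at least $2^j\cdot2^{-j}/2=1/2$.

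The total new length is at most $c(H_k)$. So is the total wasted length, because sides rejected in different steps are edge-disjoint. Hence $\E\,c(H_k)\ge k/4$, and the solution costs $P\cdot\E\,c(H_k)\ge Pk/4$.
\end{proof}

\end{document}
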